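\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Rates of convergence in the Curie-Weiss-Potts model]{A short proof of the rates of convergence in the Curie-Weiss-Potts model with an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichelsbacher and Martschink used Stein's method to bound the error in the limit theorems for the empirical vector of the Curie-Weiss-Potts model. We derive their bounds from the formulas of Stirling and Taylor, without using the phase diagram. One estimate covers all inverse temperatures $\beta\ge0$ and all fields $h\ge0$, including phase coexistence and the non-Gaussian endpoint of the critical line. For non-smooth test functions it improves the rate of normal approximation from $n^{-1/2}\log n$ to the optimal $n^{-1/2}$.
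\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Curie-Weiss-Potts model}
Fix an integer $q\ge3$, an inverse temperature $\beta\ge0$ and a field $h\ge0$. In the Curie-Weiss-Potts model each of $n$ spins takes one of $q$ colours, and $\sigma\in\{1,\dots,q\}^n$ has probability proportional to
\begin{equation}\label{model}
\exp\Bigl(\frac{\beta}{2n}\sum_{i,j=1}^n\delta_{\sigma_i,\sigma_j}+h\sum_{i=1}^n\delta_{\sigma_i,1}\Bigr)
=\exp\Bigl(\frac{\beta}{2n}|N|^2+hN_1\Bigr).
\end{equation}
Here $N=(N_1,\dots,N_q)$ is the vector of colour counts and $|\cdot|$ is the Euclidean norm.\footnote{In \cite[(1.1)]{EM} the sum is printed over $i\le j$. The free energy, the critical values and the computations of that paper are those of \eqref{model}.} The vector $L_n=N/n$ lies in the simplex $\Hc$ of probability vectors in $\R^q$, and its fluctuations lie in
\[
\M=\{w\in\R^q: w_1+\dots+w_q=0\}.
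\]
For large $n$, $L_n$ concentrates near the global minimum points of the free energy
\[
f(y)=\sum_{i=1}^q\phi(y_i)-hy_1,\qquad \phi(s)=s\log s-\frac\beta2s^2,\qquad y\in\Hc .
\]
We call these points \emph{minimizers}. For $\beta>0$ they are also the global minimum points of
\[
G(\xi)=\frac\beta2|\xi|^2-\log\sum_{i=1}^q e^{\beta\xi_i+h\delta_{i,1}},\qquad\xi\in\R^q,
\]
the function used in the statements of \cite{EM}; see Remark \ref{dual}. The model has a line of first-order transitions \cite{BCC,GRW}, which ends at
\[
\beta_0=\frac{4(q-1)}q,\qquad h_0=\log(q-1)-\frac{2(q-2)}q .
\]

Limit theorems for $N$ are due to Ellis and Wang \cite{EW} for $h=0$ and to Gandolfo, Ruiz and Wouts \cite{GRW} for $h\ge0$. Eichelsbacher and Martschink \cite{EM} supplied rates of convergence. Their proof combines the exchangeable pair theorem of Reinert and R\"ollin \cite{RR}, a version of it for non-smooth functions, moment bounds from the Hubbard-Stratonovich transform, and a case analysis of the Hessian of $G$. Bhowal and Mukherjee \cite{BM} extended that method to tensor interactions. In both papers the bound for non-smooth functions contains a factor $\log n$.

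We work directly with the point probabilities of $N$, as \cite{GRW} does without rates. This route is mentioned in the introduction of \cite{EM}, where it is expected to be laborious. It becomes short if one proves a single pointwise estimate whose error has a Gaussian tail on all of $\M$. Smooth test functions, non-smooth test functions and moments are then all handled by integrating that estimate. The non-degeneracy of the Hessian follows from the vanishing of the third derivative at a degenerate minimum.

The tools are classical, and several have been used in related settings. Can and Pham \cite{CP} obtained rates for the critical two-colour model by Laplace's method, and {\L}api\'nski \cite{La} developed that method with error terms for lattice sums. Another approach for two colours, through de Finetti mixtures, is given in \cite{BBE}. We pass from lattice laws to densities by adding uniform noise, a device applied to the multinomial law by Carter \cite{Ca} and Ouimet \cite{Ou}.

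\subsection{Statement of the results}
Throughout, $Z$ is a standard normal vector in $\R^q$, and $\Lip(g)$ is the Lipschitz constant of $g$. The constants $C$ in the theorems depend only on $\beta$, $h$ and $q$, and in Theorem \ref{cond} also on $\epsilon$. For a minimizer $x$ put
\[
W=\sqrt n\,(L_n-x).
\]

\begin{theorem}\label{smooth}
Suppose that $(\beta,h)\ne(\beta_0,h_0)$ and that $x$ is the only minimizer. Let $\Sigma=\E[WW^t]$. Every Lipschitz function $g:\R^q\to\R$ satisfies
\[
\bigl|\E g(W)-\E g(\Sigma^{1/2}Z)\bigr|\le C\Lip(g)\,n^{-1/2}.
\]
\end{theorem}

This contains \cite[Theorem 1.3]{EM}. There $g$ is three times differentiable, and the constant depends on $g$ through the suprema of its derivatives of orders one to three (see \cite[Theorem 2.1]{EM}). We need only the first.

For non-smooth functions we use the setting of \cite{RiRo,EM}. Let $g^+_\delta(w)$ and $g^-_\delta(w)$ be the supremum and the infimum of $g$ over the closed ball of radius $\delta$ about $w$. Let $\G$ be a class of measurable functions $g:\R^q\to[-1,1]$ that is stable under $g\mapsto g^\pm_\delta$ and under composition with all affine maps of $\R^q$. Assume that for some $a\ge1$
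\begin{equation}\label{class}
\E\bigl[g^+_\delta(Z)-g^-_\delta(Z)\bigr]\le a\delta\qquad(g\in\G,\ \delta>0).
\end{equation}
The standard example is the class of indicators of convex sets, so the next bound includes the Kolmogorov distance.

\begin{theorem}\label{rough}
In the situation of Theorem \ref{smooth},
\[
\sup_{g\in\G}\bigl|\E g(W)-\E g(\Sigma^{1/2}Z)\bigr|\le C\,a\,n^{-1/2}.
\]
\end{theorem}

This is \cite[Theorem 1.4]{EM} without the factor $\log n$. The next result contains \cite[Theorem 1.5]{EM}.

\begin{theorem}\label{cond}
Suppose that there are several minimizers, and let $x$ be one of them. Let $\epsilon>0$ be less than the distance from $x$ to the others. The bounds of Theorems \ref{smooth} and \ref{rough} remain true if $\E g(W)$ and $\Sigma$ are computed conditionally on $\{|L_n-x|<\epsilon\}$, for all $n$ for which this event is non-empty.
\end{theorem}

At $(\beta_0,h_0)$ the only minimizer is $x^*=\bigl(\frac12,\frac1{2(q-1)},\dots,\frac1{2(q-1)}\bigr)$; see Lemma \ref{end}. The space $\M$ is the orthogonal sum of $\R u$ and $\V$, where
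\[
u=(1-q,1,\dots,1),\qquad \V=\{v\in\M:v_1=0\}.
\]
Define $T\in\R$ and $V\in\V$ by $N=nx^*+n^{3/4}Tu+n^{1/2}V$. Our last result contains \cite[Theorems 1.6 and 1.8]{EM}.

\begin{theorem}\label{crit}
Let $(\beta,h)=(\beta_0,h_0)$ and $\Sigma=\E[VV^t]$, and let $Z_T$ have density proportional to $\exp(-t^4/(4\E T^4))$. For Lipschitz functions $g$ on $\R$ and on $\R^q$, respectively,
\begin{align*}
|\E g(T)-\E g(Z_T)|&\le C\Lip(g)\,n^{-1/4},\\
|\E g(V)-\E g(\Sigma^{1/2}Z)|&\le C\Lip(g)\,n^{-1/4}.
\end{align*}
In addition, $\sup_{t}|\P(T\le t)-\P(Z_T\le t)|\le Cn^{-1/4}$.
\end{theorem}

Section 2 turns a pointwise estimate into bounds for test functions. Section 3 proves that estimate for the model, and Section 4 deduces the theorems. The Appendix contains a Taylor expansion used only for Theorem \ref{crit}.

\section{Laplace's method}

From now on $c,C>0$ are constants that may change from line to line. They do not depend on $n$, on points of $\M$ or on test functions. \emph{All estimates are meant for $n$ sufficiently large.} This suffices, because for each fixed $n$ the differences in our theorems are bounded uniformly over $1$-Lipschitz functions and over functions with values in $[-1,1]$. Densities are taken with respect to Lebesgue measure on $\M$.

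Fix $\gamma\in(0,\frac12]$ and a polynomial $\Psi$ on $\M$ that is positive away from $0$ and satisfies $\Psi(w)\ge c|w|^2-C$. For Theorems \ref{smooth}--\ref{cond} we will take $\gamma=\frac12$ and $\Psi$ quadratic. Let $Y$ have density proportional to $e^{-\Psi}$. We consider weights $r_n\ge0$ with
\begin{equation}\label{key}
\bigl|r_n(w)-e^{-\Psi(w)}\bigr|\le Cn^{-\gamma}e^{-c|w|^2}.
\end{equation}
Two facts will be used to check this. Any function of polynomial growth times $e^{-\Psi/2}$ is $O(e^{-c|w|^2})$, and
\begin{equation}\label{exp}
|e^{-s}-e^{-t}|\le|s-t|\,e^{-\min(s,t)}.
\end{equation}

\begin{lemma}\label{dens}
Let $Y_n$ have density proportional to $r_n$, where \eqref{key} holds on $\M$. Then
\begin{equation}\label{tv}
|\E g(Y_n)-\E g(Y)|\le Cn^{-\gamma}
\end{equation}
for all measurable $g$ with $|g(w)|\le1+|w|^4$. This applies in particular to $r_n=e^{-\Psi_n}$ if $|\Psi_n-\Psi|\le Cn^{-\gamma}\Psi$.
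\end{lemma}

\begin{proof}
By \eqref{key}, $\int gr_n=\int ge^{-\Psi}+O(n^{-\gamma})$ uniformly in $g$. Dividing by the same relation for $g=1$ gives \eqref{tv}. In the special case we have $\Psi_n\ge\Psi/2$, so \eqref{exp} yields $|e^{-\Psi_n}-e^{-\Psi}|\le Cn^{-\gamma}\Psi e^{-\Psi/2}$, and hence \eqref{key}.
\end{proof}

\begin{theorem}\label{lattice}
Let $\Lambda_n$ be a translate of a lattice of full rank in $\M$ that has a fundamental cell $F_n\subset\{|w|\le Cn^{-1/2}\}$. Let $X$ take values in $\Lambda_n$, with $\P(X=w)$ proportional to $r_n(w)$, where \eqref{key} holds on $\Lambda_n$.
\begin{enumerate}
\item There is a random vector $\widetilde X\in\M$ with $|\widetilde X-X|\le Cn^{-1/2}$ such that \eqref{tv} holds for $Y_n=\widetilde X$.
\item We have $|\E g(X)-\E g(Y)|\le Cn^{-\gamma}$ if $g$ is $1$-Lipschitz or a monomial of degree at most four.
\end{enumerate}
\end{theorem}

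\begin{proof}
(1) Let $\widetilde X=X+U$, with $U$ uniform on $F_n$ and independent of $X$. Its density at $w$ is proportional to $r_n([w])$, where $[w]$ is the point of $\Lambda_n$ with $w-[w]\in F_n$. Now
\[
\bigl|r_n([w])-e^{-\Psi(w)}\bigr|\le\bigl|r_n([w])-e^{-\Psi([w])}\bigr|+\bigl|e^{-\Psi([w])}-e^{-\Psi(w)}\bigr|.
\]
The segment from $w$ to $[w]$ has length at most $Cn^{-1/2}$, so its points $w'$ satisfy $|w'|^2\ge\frac12|w|^2-1$. Hence both terms are at most $Cn^{-\gamma}e^{-c|w|^2}$, the first by \eqref{key} and the second because $|\nabla e^{-\Psi}(w')|\le Ce^{-c|w'|^2}$. Thus Lemma \ref{dens} applies.

(2) Subtracting a constant, we may assume that $|g(w)|\le1+|w|^4$. For both kinds of $g$ we have $|g(X)-g(\widetilde X)|\le Cn^{-1/2}(1+|\widetilde X|^4)$. Take expectations and use (1), which also gives $\E|\widetilde X|^4\le C$.
\end{proof}

\section{Auxiliary results}

The first lemma is known \cite{GRW,EM}. For part (1) we follow \cite{GRW}, who credit \cite{KS,BCC}. For part (2), the proofs in \cite{GRW,EM} rely on the description of the phases. We use instead the third-derivative condition familiar from the Landau theory of critical points.

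\begin{lemma}\label{hess}
Let $x$ be a minimizer.
\begin{enumerate}
\item We have $x_1\ge x_2=\dots=x_q>0$, after relabelling the colours if $h=0$.
\item If $(\beta,h)\ne(\beta_0,h_0)$, the Hessian form $Q(w)=\sum_i\phi''(x_i)w_i^2$ is positive definite on $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Moving a small mass $s$ from a positive coordinate to a vanishing one changes $f$ by $s\log s+O(s)<0$. So all $x_i$ are positive. Therefore $Q\ge0$ on $\M$, and
\begin{equation}\label{stat}
\phi'(x_1)-h=\phi'(x_2)=\dots=\phi'(x_q).
\end{equation}
If $h>0$, then $x_1$ is a largest coordinate, since otherwise a transposition would lower $f$. If $h=0$, relabel to achieve this. As $\phi''(s)=1/s-\beta$ is strictly decreasing, the coordinate vectors $e_i$ satisfy
\[
0\le Q(e_1-e_i)\le2\phi''(x_i)\qquad(i\ge2).
\]
On the interval where $\phi''\ge0$ the function $\phi'$ is strictly increasing, so \eqref{stat} gives $x_2=\dots=x_q$.

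(2) By (1), for $t\in\R$ and $v\in\V$,
\begin{gather*}
Q(tu+v)=t^2Q(u)+\phi''(x_2)|v|^2,\\
Q(u)=(q-1)^2\phi''(x_1)+(q-1)\phi''(x_2)\le q(q-1)\phi''(x_2).
\end{gather*}
So $Q$ is positive definite unless $Q(u)=0$. In that case $t\mapsto f(x+tu)$ has a minimum at $0$ with vanishing second derivative. Its third derivative must then vanish as well:
\[
\frac{(q-1)^3}{x_1^2}-\frac{q-1}{x_2^2}=0 .
\]
Hence $x_1=(q-1)x_2$, that is, $x=x^*$. Now $Q(u)=0$ reads $4(q-1)^2=q(q-1)\beta$, so $\beta=\beta_0$. Finally \eqref{stat} gives $h=\log(q-1)-\beta_0\frac{q-2}{2(q-1)}=h_0$.
\end{proof}

The second lemma verifies \eqref{key}. In the Gaussian case the maps $D_n$ below are simply multiplication by $n^{-1/2}$.

\begin{lemma}\label{stirling}
Let $x$ be a minimizer, and let $K$ be a neighbourhood of $x$ in $\Hc$ whose closure contains no other minimizer. Let $\gamma$ and $\Psi$ be as in Section 2, and suppose that
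\begin{equation}\label{taylor}
J(z):=f(x+z)-f(x)=\bigl(1+O(|z|)\bigr)\Psi(z)\qquad(z\to0,\ z\in\M).
\end{equation}
Let $D_n:\M\to\M$ be linear maps with
\begin{equation}\label{scale}
n\Psi(D_nw)=\Psi(w),\qquad n^{-1/2}|w|\le|D_nw|\le n^{-\gamma}|w| .
\end{equation}
Then, conditionally on $L_n\in K$, the vector $X=D_n^{-1}(L_n-x)$ satisfies the hypotheses of Theorem \ref{lattice}.
\end{lemma}

\begin{proof}
The values of $X$ lie in a translate $\Lambda_n$ of $n^{-1}D_n^{-1}(\mathbb Z^q\cap\M)$. Since $\|n^{-1}D_n^{-1}\|\le n^{-1/2}$, this lattice has a cell of the required size. For $w\in\Lambda_n$ write $z=D_nw$ and $y=x+z$.

Define $\theta(k)$ by $k!=\theta(k)k^ke^{-k}$, with $0^0=1$. Then $\theta\ge1$, and Stirling's formula says that $\theta(k)=\sqrt{2\pi k}\,(1+O(1/k))$ for $k\ge1$. If $y\in\Hc$, there are $n!/\prod_i(ny_i)!$ configurations with $L_n=y$. So by \eqref{model} the conditional probability of $X=w$ is proportional to
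\[
r_n(w)=e^{-nJ(z)}\prod_{i=1}^q\frac{\sqrt{2\pi nx_i}}{\theta(ny_i)}\quad\text{if }y\in K,\qquad r_n(w)=0\quad\text{otherwise}.
\]
Fix $\rho>0$ so small that $|z|\le\rho$ implies $y\in K$, $y_i\ge x_i/2$ for all $i$, and $J(z)\ge\Psi(z)/2$.

Let $|z|\le\rho$. The product in $r_n(w)$ equals $1+O(|z|+n^{-1})$. By \eqref{taylor} and \eqref{scale}, $|nJ(z)-\Psi(w)|\le C|z|\Psi(w)$ and $nJ(z)\ge\Psi(w)/2$. Hence \eqref{exp} gives
\[
\bigl|r_n(w)-e^{-\Psi(w)}\bigr|\le C\bigl(n^{-1}+|z|+|z|\Psi(w)\bigr)e^{-\Psi(w)/2}.
\]
Since $|z|\le n^{-\gamma}|w|$, this implies \eqref{key}.

Let $|z|>\rho$. Then $\Psi(w)=n\Psi(z)\ge cn$, so $e^{-\Psi(w)}\le e^{-cn}e^{-\Psi(w)/2}$. If $r_n(w)\ne0$, then $y\in K$, and $J(z)\ge c$ by compactness. In that case
\[
r_n(w)\le Cn^{q/2}e^{-cn}\qquad\text{and}\qquad|w|^2\le n|z|^2\le2n .
\]
So each of $e^{-\Psi(w)}$ and $r_n(w)$ is at most $Cn^{-\gamma}e^{-c|w|^2}$, and \eqref{key} holds again.
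\end{proof}

\begin{remark}\label{dual}
We recall the duality argument showing that $f$ and $G$ have the same global minimum points when $\beta>0$. Let $p(\xi)\in\Hc$ have coordinates proportional to $e^{\beta\xi_i+h\delta_{i,1}}$. For $y\in\Hc$ and $\xi\in\R^q$,
\[
f(y)+\frac\beta2|y-\xi|^2=G(\xi)+\sum_{i=1}^qy_i\log\frac{y_i}{p_i(\xi)} .
\]
The minimum of this expression over $y$ is $G(\xi)$. Its minimum over $\xi$ is $f(y)$, attained only at $\xi=y$. Minimizing jointly in the two possible orders proves the claim.
\end{remark}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{smooth}]
Take $K=\Hc$, $\gamma=\frac12$, $\Psi=Q/2$ and $D_n=n^{-1/2}\Id$. By Lemma \ref{hess}, $\Psi$ is positive definite, so Taylor's formula gives \eqref{taylor}. By Lemma \ref{stirling}, Theorem \ref{lattice} applies to $X=W$. Here $Y$ is a centred Gaussian vector in $\M$. Its covariance matrix $\Sigma_\infty$ is invertible on $\M$, and all inverses below are taken on $\M$.

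Theorem \ref{lattice}(2) for the monomials $w_iw_j$ gives $\Sigma=\Sigma_\infty+O(n^{-1/2})$. Both matrices vanish on $\M^\perp$. Hence $\Sigma$ is invertible on $\M$ and $\Sigma^{-1}=\Sigma_\infty^{-1}+O(n^{-1/2})$. So $\Sigma^{1/2}Z$ has density proportional to $e^{-\Psi_n}$, where
\[
\Psi_n(w)=\tfrac12\langle w,\Sigma^{-1}w\rangle,\qquad|\Psi_n-\Psi|\le Cn^{-1/2}\Psi .
\]
Lemma \ref{dens} yields
\begin{equation}\label{cov}
|\E g(\Sigma^{1/2}Z)-\E g(Y)|\le Cn^{-1/2}\qquad\text{if }|g(w)|\le1+|w|^4 .
\end{equation}
In the theorem we may assume $g(0)=0$ and $\Lip(g)\le1$. The claim then follows from \eqref{cov} and Theorem \ref{lattice}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Keep this notation, put $S=\Sigma_\infty^{1/2}$ and realize $Y$ as $SZ$. Given $g\in\G$, let $\ell=g\circ S\in\G$. Take $\widetilde W$ from Theorem \ref{lattice}(1), and choose $\delta=Cn^{-1/2}$ with $|S^{-1}(W-\widetilde W)|\le\delta$. Then
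\[
\E g(W)=\E\ell(S^{-1}W)\le\E\ell^+_\delta(S^{-1}\widetilde W)\le\E\ell^+_\delta(S^{-1}Y)+Cn^{-1/2}.
\]
The vector $S^{-1}Y$ is the orthogonal projection of $Z$ onto $\M$. The function $\ell$, and with it $\ell^+_\delta$, is invariant under translations by $\M^\perp$. So by \eqref{class},
\[
\E\ell^+_\delta(S^{-1}Y)=\E\ell^+_\delta(Z)\le\E\ell(Z)+a\delta=\E g(Y)+a\delta .
\]
The same argument with $\ell^-_\delta$ gives the matching lower bound. Thus $|\E g(W)-\E g(Y)|\le Can^{-1/2}$, and \eqref{cov} finishes the proof.
\end{proof}

\begin{remark}
The order $n^{-1/2}$ cannot be improved, either for Lipschitz functions or for convex sets. Indeed, $W_1$ lies in a translate $A$ of $n^{-1/2}\mathbb Z$, whereas the density of $(\Sigma^{1/2}Z)_1$ is at least $c$ on $[-1,1]$. Let $g(w)$ be the distance from $w_1$ to $A$, or the indicator that $w_1$ lies in a given gap of $A$ inside $[-1,1]$. Then $\E g(W)=0$ and $\E g(\Sigma^{1/2}Z)\ge cn^{-1/2}$.
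\end{remark}

\begin{proof}[Proof of Theorem \ref{cond}]
At $(\beta_0,h_0)$ the minimizer is unique, by the first assertion of Lemma \ref{end}. So $(\beta,h)\ne(\beta_0,h_0)$, and the two proofs above apply with $K=\{y\in\Hc:|y-x|<\epsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $K=\Hc$, $\gamma=\frac14$, the polynomial $\Psi(tu+v)=\alpha t^4+\frac\kappa2|v|^2$ of Lemma \ref{end}, and
\[
D_n(tu+v)=n^{-1/4}tu+n^{-1/2}v\qquad(t\in\R,\ v\in\V).
\]
Then \eqref{taylor} and \eqref{scale} hold, so Theorem \ref{lattice} applies to $X=Tu+V$. Here $Y=\tau u+\eta$, where $\tau$ has density proportional to $e^{-\alpha t^4}$ and $\eta$ is an independent centred Gaussian vector in $\V$ with covariance $\kappa^{-1}\Id_\V$. Integration by parts gives $\E\tau^4=1/(4\alpha)$. Since $T$ and $V$ are fixed linear functions of $X$, Theorem \ref{lattice}(2) shows that
\[
\E T^4=\frac1{4\alpha}+O(n^{-1/4}),\qquad\Sigma|_\V=\kappa^{-1}\Id_\V+O(n^{-1/4}).
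\]
Choose $Z_T$ independent of $Z$. Then $Y_n=Z_Tu+\Sigma^{1/2}Z$ has density proportional to $e^{-\Psi_n}$, where
\[
\Psi_n(tu+v)=\frac{t^4}{4\E T^4}+\frac12\bigl\langle v,(\Sigma|_\V)^{-1}v\bigr\rangle,\qquad|\Psi_n-\Psi|\le Cn^{-1/4}\Psi .
\]
So \eqref{tv} holds for $Y_n$. Together with Theorem \ref{lattice}(2), this gives both Lipschitz bounds.

Finally, let $\widetilde T$ be the coefficient of $u$ in $\widetilde X$. Then $|\widetilde T-T|\le\delta:=Cn^{-1/2}$, so $\P(T\le t)$ lies between $\P(\widetilde T\le t-\delta)$ and $\P(\widetilde T\le t+\delta)$. Both equal $\P(\tau\le t)+O(n^{-1/4})$ uniformly in $t$, by Theorem \ref{lattice}(1) and because $\tau$ has a bounded density. By \eqref{tv} for $Y_n$, so does $\P(Z_T\le t)$.
\end{proof}

\section{Appendix}

We expand $f$ at the endpoint of the critical line; compare \cite{GRW}.

\begin{lemma}\label{end}
At $(\beta_0,h_0)$ the only minimizer is $x=x^*$. Moreover, \eqref{taylor} holds with
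\[
\Psi(tu+v)=\alpha t^4+\frac\kappa2|v|^2,\qquad\alpha=\frac{4(q-1)^4}3,\qquad\kappa=\frac{2(q-1)(q-2)}q ,
\]
for $t\in\R$ and $v\in\V$.
\end{lemma}

\begin{proof}
As a function of $q$, $h_0$ vanishes at $2$ and has derivative $(q-2)^2/(q^2(q-1))$, so $h_0>0$. Put $m=q-1$. By Lemma \ref{hess}(1), every minimizer has the form $x^*+tu$ with $|t|<1/(2m)$. The function $\chi(t)=f(x^*+tu)$ satisfies
\begin{gather*}
\chi'(0)=m\bigl(\phi'(x_2^*)-\phi'(x_1^*)+h_0\bigr)=0,\\
\chi''(t)=\frac{2m^2}{1-2mt}+\frac{2m^2}{1+2mt}-4m^2=\frac{16m^4t^2}{1-4m^2t^2}.
\end{gather*}
So $x^*$ is the only minimizer, and $\chi(t)-\chi(0)=\alpha t^4+O(t^6)$. For small $t$ and small $v\in\V$,
\begin{align*}
f(x^*+tu+v)-\chi(t)&=\sum_{i=2}^q\bigl(\phi(x_2^*+t+v_i)-\phi(x_2^*+t)\bigr)\\
&=\frac\kappa2|v|^2+O\bigl((|t|+|v|)|v|^2\bigr),
\end{align*}
because $\sum_{i\ge2}v_i=0$ and $\phi''(x_2^*)=\kappa$. With $z=tu+v$, both error terms are $O(|z|\Psi(z))$.
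\end{proof}

\end{document}
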